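\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Hilbert series and the largest non-overlapping codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of words of length $N$ on $q$ letters is non-overlapping if no proper prefix of one of its words is a suffix of one of its words. Such sets define the $N$-homogeneous monomial algebras of global dimension 2. We show that their maximal size is asymptotic to $(q-1)q^{N-1}/(eN)$ as $N\to\infty$, uniformly in $q$. This closes the gap between the construction of Gilbert and the upper bound of Levenshtein. We also prove Blackburn's conjecture, which gives the exact maximal size for large alphabets. The conjectured formula holds for $q\geq 25N^2$, and the order $N^2$ is optimal.
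\end{abstract}

\section{Introduction}
The Koszul complex of a graded algebra, when it is exact, turns a counting problem into an identity between power series. In~\cite{berger:ger}, Berger uses this principle in two situations where the subspaces attached to the relations generate a distributive lattice: algebras with one relation, where distributivity is Gerasimov's theorem, and monomial algebras. In both, exactness depends only on the overlaps between two relations. When nothing overlaps, an algebra with $q$ generators and $p$ relations of degree $N$ has Hilbert series $(1-qt+pt^N)^{-1}$. The case studied in detail in~\cite{berger:ger} is $p=1$. Here we consider the other extreme, and ask how large $p$ can be for monomial relations.

This question belongs to coding theory. Let $\Sigma$ be an alphabet of $q\geq2$ letters and let $N\geq 2$. A set $\cC\subseteq\Sigma^N$ is a \emph{non-overlapping code} if no nonempty proper prefix of a word of $\cC$ is a suffix of a word of $\cC$, the two words being possibly equal. These codes were introduced for synchronisation by Levenshtein~\cite{lev:aut}. They are also called cross-bifix-free, strong comma-free or mutually uncorrelated, and they serve as addresses in DNA storage~\cite{ly:dna}. Denote by $C(N,q)$ their maximal size. Levenshtein~\cite{lev:max} proved in 1970 that
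\begin{equation}\label{lev}
C(N,q)\leq \frac1N\Bigl(1-\frac1N\Bigr)^{N-1}q^N\sim \frac{q^N}{eN}.
\end{equation}
For fixed $q$, a construction going back to Gilbert~\cite{gil:sync} and Levenshtein, and found again in~\cite{ckpw:cross}, gives about $(1-1/q)\,q^N/(eN)$ words along a sparse sequence of lengths. For binary codes the two bounds differ by a factor of 2. Later work (see~\cite{bla:non, ly:dna, smm:search}) left this gap open, and we know of no improvement of the leading term of (\ref{lev}). In Sections 4 and 5 we show that the lower value is the true one, for all lengths.

\begin{theorem}\label{asym}
For $N\geq2$ and $q\geq 2$ we have
$$C(N,q)=\Bigl(1-\frac1q+O\Bigl(\frac{\log N}{\sqrt N}\Bigr)\Bigr)\frac{q^N}{eN},$$
where the implied constant is absolute. In particular $C(N,2)\sim 2^{N-1}/(eN)$.
\end{theorem}

When the alphabet is large, one can hope for an exact formula. If $\Sigma=I\sqcup J$, then $IJ^{N-1}$ and $J^{N-1}I$ are non-overlapping, and (\ref{lev}) shows that one of these codes is optimal when $N$ divides $q$. Blackburn~\cite{bla:non} conjectured that, for each $N$, a code of this form is optimal for all sufficiently large $q$. He proved it for $N=2$ and $N=3$, and Stanovnik, Mo\v{s}kon and Mraz~\cite{smm:search} proved it for $N=4$. To our knowledge no other length was known. Section 6 contains the following answer.

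\begin{theorem}\label{exact}
Assume that $N\geq3$ and $q\geq25N^2$. Then
\begin{equation}\label{formula}
C(N,q)=\max_{1\leq x<q}\ x\,(q-x)^{N-1},
\end{equation}
and every non-overlapping code of this size has the form $IJ^{N-1}$ or $J^{N-1}I$, where $\Sigma=I\sqcup J$. On the other hand, for every $N\geq9$, formula \emph{(\ref{formula})} fails for $q=(N-1)\lfloor (N-3)/2\rfloor-1$.
\end{theorem}

So the size of the alphabet from which (\ref{formula}) always holds lies between $(\frac12-o(1))N^2$ and $25N^2$.

Section 2 recalls the dictionary between codes and algebras. It explains (\ref{lev}) as the condition for $(1-qt+pt^N)^{-1}$ to have nonnegative coefficients, and it gives the following reading of Theorem~\ref{asym}.

\begin{corollary}\label{alg}
Fix $q\geq2$. The maximal number of relations of an $N$-homogeneous monomial algebra of global dimension $2$ on $q$ generators is asymptotically $1-1/q$ times the maximal number allowed by the positivity of its Hilbert series.
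\end{corollary}

To go beyond (\ref{lev}), we use a counting identity, which can be read as the Hilbert series identity of a second monomial algebra. This algebra is quadratic, its generators have unequal degrees, and it has the same Hilbert series as the free algebra. The identity comes from a bisection of the free monoid in the sense of Sch\"utzenberger~\cite{sch:fact} and Viennot~\cite{vie:lie}, and it yields a factorisation of $1-qt$ into two series (Section 3). The description of maximal codes by such recursive partitions is known: it is due to Fimmel, Michel, Pirot, Sereni and Str\"ungmann~\cite{fmpss:comma}, and it is developed in~\cite{smm:search}, where the choices made above length $N/2$ are optimised backwards for a computer search. What is new here is the analysis of the factorisation at a zero of one of its factors. Our lower bound is a modification of Gilbert's construction in which one marker is replaced by a set of markers.

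\section{Monomial algebras of global dimension 2}
Let $k$ be a field and let $V$ be the $k$-vector space with basis $\Sigma$. For a nonempty set $\cC\subseteq\Sigma^N$, let $R\subseteq V^{\otimes N}$ be its span and let $A(\cC)=T(V)/(R)$. A word is \emph{$\cC$-free} if it has no factor in $\cC$. The $\cC$-free words form a basis of $A(\cC)$. Set
$$W_m=\bigcap_{i+N+j=m}V^{\otimes i}\otimes R\otimes V^{\otimes j}.$$

We use three facts about $A=A(\cC)$, taken from~\cite{berger:ger} (Proposition 2.3 and Section 4, Proposition 5.1 and its proof, and Section 3, respectively; see also~\cite{berger:nonq}).
\begin{itemize}
\item[(a)] Since $A$ is distributive, it is $N$-Koszul if and only if $(R\otimes V^{\otimes m})\cap(V^{\otimes m}\otimes R)=W_{N+m}$ for $2\leq m\leq N-1$.
\item[(b)] If $A$ has global dimension 2, then $A$ is $N$-Koszul and $W_{N+1}=0$.
\item[(c)] If $A$ is $N$-Koszul and $W_{N+1}=0$, then its Koszul complex is a minimal resolution of $k$ of length 2, and $H_A(t)(1-qt+\dim(R)\,t^N)=1$.
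\end{itemize}
They give the next statement, which is classical (compare~\cite{anick:hilb}).

\begin{proposition}\label{dict}
A nonempty set $\cC\subseteq\Sigma^N$ is non-overlapping if and only if $A(\cC)$ has global dimension $2$. In that case the $\cC$-free words have generating function $(1-qt+|\cC|\,t^N)^{-1}$.
\end{proposition}
\begin{proof}
The space $(R\otimes V^{\otimes m})\cap(V^{\otimes m}\otimes R)$ is spanned by the words of length $N+m$ which begin and end with a word of $\cC$. Hence $\cC$ is non-overlapping if and only if this space is zero for $1\leq m\leq N-1$. For $m=1$ it is $W_{N+1}$, and $W_{N+1}=0$ implies $W_{N+m}=0$ for all $m\geq1$. Now apply (a), (b) and (c).
\end{proof}

The following function will occur throughout. Put
$$f(r)=(1-r)\,r^{N-1},\qquad F=\max_{0\leq r\leq1}f(r)=\frac1N\Bigl(1-\frac1N\Bigr)^{N-1}.$$
Then $f(1/s)=(s-1)s^{-N}$, and $1\leq eNF\leq 1+O(1/N)$.

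For $p>0$, the series $(1-qt+pt^N)^{-1}$ has nonnegative coefficients if and only if its denominator has a positive zero, that is, if and only if $p\leq Fq^N$. Necessity is Pringsheim's theorem. Conversely, if $\tau>0$ is a zero, then the denominator equals $(1-t/\tau)(1-g(t))$, where $g$ is a polynomial with nonnegative coefficients and $g(0)=0$. This proves (\ref{lev}), and it shows that Corollary~\ref{alg} follows from Theorem~\ref{asym}.

\section{Bisections}
\begin{definition}
A bisection over $\Sigma$ is a sequence of partitions $Z_m=X_m\sqcup Y_m$, $m\geq1$, where $Z_1=\Sigma$, the sets $X_1$ and $Y_1$ are nonempty, and for $m\geq 2$ the set $Z_m$ consists of the formal symbols $[x,y]$ with $x\in X_i$, $y\in Y_j$ and $i+j=m$.
\end{definition}

The partitions are chosen successively and freely. Write $X$, $Y$, $Z$ for the unions over $m$. Erasing the brackets sends a symbol of $Z_m$ to a word of length $m$. As usual, $X^*$ is the set of products of elements of $X$, and $X^+$ is the set of nonempty products.

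\begin{proposition}\label{bis}
\emph{(i)} For any bisection, every word has a unique factorisation $y_1\cdots y_l\,x_1\cdots x_{l'}$ with $l,l'\geq0$, $y_i\in Y$ and $x_i\in X$. In particular we may identify $Z_m$ with a subset of $\Sigma^m$.

\emph{(ii)} Every nonempty proper prefix of a word of $Z$ lies in $X^+$, and every nonempty proper suffix lies in $Y^+$. Consequently $Z_m$ is non-overlapping for $m\geq2$.

\emph{(iii)} Every nonempty non-overlapping code $\cC\subseteq\Sigma^N$ is contained in the set $Z_N$ of some bisection.
\end{proposition}
\begin{proof}
(i) Consider the monoid generated by $Z$ subject to the relations $xy=[x,y]$, for $x\in X$ and $y\in Y$. Each generator outside $\Sigma$ is the right-hand side of exactly one relation, which expresses it through generators of smaller degree. So this monoid is the free monoid on $\Sigma$. The reductions $xy\mapsto[x,y]$ decrease the number of factors, and their left-hand sides do not overlap, since $X\cap Y=\emptyset$. By the diamond lemma~\cite{berg:diam}, each element has a unique reduced expression. The reduced expressions are those of the statement.

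(ii) Argue by induction on the length of $z=xy$. A nonempty proper prefix of $z$ is a proper prefix of $x$, or $x$ itself, or $x$ followed by a proper prefix of $y$. In each case it lies in $X^+$. Suffixes are treated in the same way. Finally $X^+\cap Y^+=\emptyset$ by (i).

(iii) At each step, put in $X_m$ the elements of $Z_m$ which are proper prefixes of words of $\cC$, and put the others in $Y_m$. The first letter of a codeword lies in $X_1$ and its last letter lies in $Y_1$, so we get a bisection. Suppose that the factorisation (i) of some $w\in\cC$ has at least two factors. Its first factor is a proper prefix of $w$, so it lies in $X$. Then all factors lie in $X$. The last one is both a proper suffix of $w$ and a proper prefix of a codeword, which is impossible. Hence $w\in Z_N$.
\end{proof}

In algebraic terms, (i) says that the free algebra on $\Sigma$ has the same Hilbert series as the monomial algebra with generators $Z$, graded by length, and relations $xy=0$. These relations do not overlap, and the analogue of Proposition~\ref{dict} for them is the identity (\ref{fact}) below.

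It is convenient to work with densities. Set
$$a_m=|X_m|\,q^{-m},\qquad b_m=|Y_m|\,q^{-m},\qquad c_m=a_m+b_m=|Z_m|\,q^{-m}.$$
By construction,
\begin{equation}\label{rec}
a_1+b_1=1,\qquad c_m=\sum_{i+j=m}a_ib_j\quad(m\geq2).
\end{equation}
Equivalently,
\begin{equation}\label{fact}
\Bigl(1-\sum_{i\geq1}a_it^i\Bigr)\Bigl(1-\sum_{j\geq1}b_jt^j\Bigr)=1-t.
\end{equation}
Truncating both factors at a degree $h\geq 1$, we get from (\ref{rec}) the polynomial identity
\begin{equation}\label{trunc}
\Bigl(1-\sum_{i\leq h}a_it^i\Bigr)\Bigl(1-\sum_{j\leq h}b_jt^j\Bigr)=1-t+\sum_{\substack{i,j\leq h\\ i+j>h}}a_ib_j\,t^{i+j}.
\end{equation}
Reversing all words exchanges the roles of $X$ and $Y$, hence those of $a$ and $b$.

\begin{lemma}\label{basic}
Put $u_m=1-\sum_{j\leq m}b_j$ and $v_m=1-\sum_{i\leq m}a_i$. For every $m\geq1$,
$$u_m>0,\qquad v_m>0,\qquad b_m\leq b_1u_{m-1},\qquad a_m\leq a_1v_{m-1},\qquad c_m\leq 1/m.$$
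Moreover $c_m\leq a_1b_1$ for $m\geq2$.
\end{lemma}
\begin{proof}
By (\ref{fact}), $\sum_m u_mt^m=(1-\sum_i a_it^i)^{-1}$. Thus $u_m=\sum_{i=1}^m a_iu_{m-i}$, and by induction $u_m\geq a_1u_{m-1}>0$. Therefore $b_m=u_{m-1}-u_m\leq b_1u_{m-1}$. The statements on $v_m$ and $a_m$ are symmetric.

Let $m\geq 2$. Since $Z_m$ is non-overlapping, the $m|Z_m|$ cyclic shifts of its words are distinct, so $c_m\leq1/m$. By Proposition~\ref{bis}(ii), a word of $Z_m$ begins with a letter of $X_1$ and ends with a letter of $Y_1$, so $c_m\leq a_1b_1$.
\end{proof}

\section{The upper bound}
Fix a bisection and put $\rho=\max(a_1,b_1)$. Then $1/2\leq\rho\leq1-1/q$. By Proposition~\ref{bis}(iii), the upper bound in Theorem~\ref{asym} is a consequence of the following.

\begin{proposition}\label{upper}
We have $c_N\leq\bigl(\rho+O(N^{-1/2})\bigr)/(eN)$, with an absolute implied constant.
\end{proposition}

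The proof requires two lemmas. Put $h=\lfloor N/2\rfloor$, and let $s$ be the smallest positive zero of the polynomial (\ref{trunc}). It exists because $a_1>0$, and $s>1$ because $u_h$ and $v_h$ are positive. Set
$$\alpha_i=a_is^i,\qquad \beta_j=b_js^j,\qquad \omega_m=\sum_{\substack{i,j\leq h\\ i+j=m}}\alpha_i\beta_j .$$
The choice of $s$ and (\ref{trunc}) give
\begin{equation}\label{mass}
\sum_{i\leq h}\alpha_i\leq1,\qquad \sum_{j\leq h}\beta_j\leq1,\qquad \sum_{m=h+1}^N\omega_m=s-1.
\end{equation}
Define $w_0=1$ and, for $1\leq l\leq h$,
\begin{equation}\label{value}
w_l=\max\Bigl(\sum_{j=1}^l\alpha_jw_{l-j},\ \sum_{j=1}^l\beta_jw_{l-j}\Bigr).
\end{equation}
The first lemma says that $w_l$ bounds the contribution to $Z_N$ of a word of $Z_{N-l}$, whichever part it is put in.

\begin{lemma}\label{back}
We have $c_Ns^N\leq\sum_{m=h+1}^N\omega_m\,w_{N-m}$.
\end{lemma}
\begin{proof}
Put $\gamma_m=c_ms^m=\alpha_m+\beta_m$. If $i+j\leq N$, at most one of $i$ and $j$ exceeds $h$. So for $h<m\leq N$, (\ref{rec}) reads
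$$\gamma_m=\omega_m+\sum_{h<i<m}(\alpha_i\beta_{m-i}+\beta_i\alpha_{m-i}).$$
Multiply by $w_{N-m}$, which is defined since $N-m\leq h$, and sum over $m$. In the resulting double sum, the terms with a given $i$ add up to
$$\alpha_i\sum_{j=1}^{N-i}\beta_jw_{N-i-j}+\beta_i\sum_{j=1}^{N-i}\alpha_jw_{N-i-j}\ \leq\ \gamma_i\,w_{N-i}.$$
Hence
$$\sum_{m=h+1}^N\gamma_mw_{N-m}\leq\sum_{m=h+1}^N\omega_mw_{N-m}+\sum_{i=h+1}^{N-1}\gamma_iw_{N-i}.$$
It remains to cancel the common terms.
\end{proof}

\begin{lemma}\label{wbound}
For $1\leq l\leq h$ and every integer $K\geq1$, we have

\emph{(i)} $w_l\leq1$,

\emph{(ii)} $w_l\leq\rho s^l$,

\emph{(iii)} $w_l\leq\rho s^K+4s^h/K$.
\end{lemma}
\begin{proof}
Assertion (i) follows from (\ref{mass}) by induction on $l$.

For (ii), note that the numbers $w'_l=w_ls^{-l}$ satisfy (\ref{value}) with $a_j,b_j$ in place of $\alpha_j,\beta_j$. Assume that $w'_j\leq\rho$ for $1\leq j<l$. By Lemma~\ref{basic},
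$$\sum_{j=1}^lb_jw'_{l-j}\leq\rho(1-u_{l-1})+b_l\leq\rho(1-u_{l-1})+b_1u_{l-1}\leq\rho.$$
The sum involving the $a_j$ is bounded in the same way, so $w'_l\leq\rho$.

For (iii), put $\mu=\rho s^K\geq1/2$. By (ii), $w_l\leq\mu$ for $1\leq l\leq K$, so we may assume $K<h$. Let $A_j=1-\sum_{i\leq j}\alpha_i$ and $B_j=1-\sum_{i\leq j}\beta_i$. These numbers are nonnegative for $j\leq h$. Writing $x_+=\max(x,0)$, set for $K\leq l\leq h$
$$\mu_l=\mu+\sum_{K<j\leq l}\bigl((\alpha_j-\mu A_{j-1})_++(\beta_j-\mu B_{j-1})_+\bigr).$$
We claim that $w_j\leq\mu_l$ whenever $1\leq j\leq l$. This holds for $l=K$. If it holds for $l-1$, then
$$\sum_{j=1}^l\beta_jw_{l-j}\leq\mu_{l-1}(1-B_{l-1})+\beta_l\leq\mu_{l-1}+\beta_l-\mu B_{l-1}\leq\mu_l .$$
The same bound holds for the other sum in (\ref{value}), and the claim follows.

It remains to bound $\mu_h-\mu$. Let $j_0$ be the first index with $K<j_0\leq h$ and $\beta_{j_0}>\mu B_{j_0-1}$. If there is none, the terms in $\beta$ contribute nothing. Otherwise
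$$\sum_{K<j\leq h}(\beta_j-\mu B_{j-1})_+\leq\sum_{j=j_0}^h\beta_j\leq B_{j_0-1}<\frac{\beta_{j_0}}{\mu}\leq\frac{2s^h}{K},$$
because $b_{j_0}\leq1/j_0$. The terms in $\alpha$ obey the same bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
We may assume that $N\geq20$, so that $(1+3/N)^N\geq6e$.

Suppose first that $s\geq1+3/N$. The function $(s-1)s^{-N}$ is decreasing in this range. By Lemma~\ref{back}, Lemma~\ref{wbound}(i) and (\ref{mass}),
$$c_N\leq(s-1)s^{-N}\leq\frac3N\Bigl(1+\frac3N\Bigr)^{-N}\leq\frac1{2eN}\leq\frac{\rho}{eN}.$$

Suppose now that $s<1+3/N$, and take $K=\lceil\sqrt N\,\rceil$. Then $s^K=1+O(N^{-1/2})$ and $s^h\leq e^{3/2}$. So Lemma~\ref{wbound}(iii) gives $w_l\leq\rho+O(N^{-1/2})$ for all $l\geq1$. The value $w_0=1$ multiplies $\omega_N$. This number is zero if $N$ is odd, and if $N=2h$ we have
$$\omega_Ns^{-N}=a_hb_h\leq c_h^2/4\leq N^{-2}.$$
Lemma~\ref{back} and (\ref{mass}) now yield
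$$c_N\leq\bigl(\rho+O(N^{-1/2})\bigr)(s-1)s^{-N}+N^{-2}.$$
We conclude by using $(s-1)s^{-N}\leq F=(1+O(1/N))/(eN)$.
\end{proof}

\section{The lower bound}
Gilbert's codewords begin with a marker, a run of one letter, which occurs nowhere else in the word. The best density for the marker is $1/N$, and a single run has nearly this density only for special values of $N$. We use a set of markers instead, and adjust its size.

\begin{lemma}\label{marker}
Let $P\subseteq\Sigma^L$ be non-overlapping, with $2\leq L<N$. Let $Q$ be the set of $P$-free words of length $N-L$ of which no nonempty suffix is a prefix of a word of $P$. Then $PQ$ is non-overlapping.
\end{lemma}
\begin{proof}
Let $p,p'\in P$ and $w,w'\in Q$. Suppose that $z$ is a nonempty proper suffix of $pw$ and a prefix of $p'w'$. If $|z|\leq N-L$, then $z$ is a suffix of $w$, and either $z$ is a prefix of $p'$ or $z$ contains $p'$. Both are excluded. If $|z|>N-L$, then a nonempty proper suffix of $p$ is a prefix of $p'$, which is excluded as well.
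\end{proof}

\begin{proposition}\label{lower}
We have $C(N,q)\,q^{-N}\geq\bigl(1-1/q-O(N^{-1/2}\log N)\bigr)/(eN)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
We may assume that $N$ exceeds an absolute constant. We first choose a partition $\Sigma=I\sqcup J$ and an integer $n\geq1$. If $q\geq\sqrt N$, take $|I|=\lceil q/\sqrt N\,\rceil$ and $n=1$. If $q<\sqrt N$, take $|I|=1$ and let $n$ be the largest integer with $q^n\leq N/16$. In both cases $\sigma=|I|/q$ satisfies
$$\sigma\leq\frac12,\qquad \sigma\leq\frac1q+\frac1{\sqrt N},\qquad \frac{16}N\leq\sigma^n\leq\frac{16}{\sqrt N}.$$

Put $L=\lceil2\log_2N\rceil$, so that $L\geq n+2$ and $q^L\geq N^2$. Let $P_0$ be the set of words of length $L$ in $I^nJ\,\Sigma^{L-n-2}J$ which contain no factor in $I^n$ other than the initial one. A prefix of such a word ends in $I$ if its length is at most $n$, and it begins with a factor in $I^n$ otherwise. So it is not a proper suffix of a word of $P_0$, and $P_0$ is non-overlapping. The density of $P_0$ in $\Sigma^L$ is at least
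$$\sigma^n(1-\sigma)^2(1-L\sigma^n)\geq\sigma^n/8\geq2/N.$$
We can therefore choose $P\subseteq P_0$ with $|P|=\lfloor q^L/N\rfloor$. Its density $\pi$ satisfies $1/N-1/N^2\leq\pi\leq1/N$.

Let $g_m$ be the density of the $P$-free words in $\Sigma^m$. By Proposition~\ref{dict}, $g_m=1$ for $m<L$, and $g_m=g_{m-1}-\pi g_{m-L}$ for $m\geq L$. Put
$$\lambda=1-\frac{\pi}{1-2L\pi}.$$
Then $1-\lambda\leq2\pi$, hence $\lambda^{L-1}\geq1-2L\pi$. We claim that $g_m\geq\lambda g_{m-1}$ for all $m\geq1$. This is clear for $m<L$. For $m\geq L$, the induction hypothesis gives
$$g_m\geq(1-\pi\lambda^{1-L})\,g_{m-1}\geq\lambda g_{m-1}.$$
In particular $g_m\geq\lambda^N\geq e^{-1}-O(L/N)$ for $m\leq N$.

Put $M=N-L$ and define $Q$ as in Lemma~\ref{marker}. A $P$-free word of length $M$ outside $Q$ either ends in $I$, or has a factor in $I^n$ starting at one of its last $L$ positions. So the density of $Q$ is at least
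$$g_M-\sigma g_{M-1}-L\sigma^n\geq(\lambda-\sigma)\lambda^N-L\sigma^n\geq\frac1e\Bigl(1-\frac1q\Bigr)-O\Bigl(\frac{L}{\sqrt N}\Bigr).$$
Multiplying by $\pi$ gives the required bound for the density of $PQ$.
\end{proof}

Propositions~\ref{upper} and~\ref{lower} prove Theorem~\ref{asym}. They also say something about the optimal codes.

\begin{corollary}
Fix $q\geq 2$. If $N$ is large enough, then the words of any non-overlapping code of size $C(N,q)$ all have the same first letter, or all have the same last letter.
\end{corollary}
\begin{proof}
Otherwise the bisection of Proposition~\ref{bis}(iii) has $|X_1|\geq2$ and $|Y_1|\geq2$. Then $\rho\leq1-2/q$, and Proposition~\ref{upper} contradicts Proposition~\ref{lower}.
\end{proof}

\section{Large alphabets}
In this section we prove Theorem~\ref{exact}. Assume that $N\geq3$ and $q\geq25N^2$, and put $\varepsilon=N/q\leq1/(25N)$. Let $\cC$ be a non-overlapping code of maximal size. By Proposition~\ref{bis}, $\cC=Z_N$ for some bisection. Write $c=c_N$.

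We now use (\ref{trunc}) with $h=N-1$. Its right-hand side is $1-t+ct^N+E(t)$, where
$$E(t)=\sum_{\substack{i,j<N\\ i+j>N}}a_ib_j\,t^{i+j}.$$
Let $s>1$ be the positive solution of $\sum_{j<N}b_js^j=1$, and put $r=1/s$. Evaluating at $s$, we obtain
\begin{equation}\label{defect}
c=f(r)-r^NE(s).
\end{equation}
The first lemma shows that $r$ is close to the maximum point of $f$ and that $E$ is small.

\begin{lemma}\label{near}
Write $r=1-\theta/N$. Then
$$c\geq9\varepsilon,\qquad F-c\leq\tfrac{9}{32}\,\varepsilon^2c,\qquad|\theta-1|\leq\varepsilon,\qquad E(1)\leq\tfrac98\,\varepsilon^2c.$$
\end{lemma}
\begin{proof}
For $0<\tau<N$ we have
$$\frac{f(1-\tau/N)}F=\tau\Bigl(1+\frac{1-\tau}{N-1}\Bigr)^{N-1},$$
and this number lies between $\tau(2-\tau)$ and $\tau e^{1-\tau}$. Let $x$ be an integer nearest to $q/N$. A code $IJ^{N-1}$ with $|I|=x$ has density $f(1-\tau/N)$, where $\tau=Nx/q$ satisfies $|\tau-1|\leq\varepsilon/2$. By maximality, $c\geq(1-\varepsilon^2/4)F$. Since $\varepsilon\leq1/75$ and $F\geq1/(eN)$, it follows that $c\geq9/(25N)\geq9\varepsilon$ and $F\leq9c/8$. This gives the first two inequalities.

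By (\ref{defect}), $\theta e^{1-\theta}\geq f(r)/F\geq1-\varepsilon^2/4$. The function $\tau e^{1-\tau}$ increases up to $\tau=1$ and then decreases, and at $\tau=1\pm\varepsilon$ it is less than $1-\varepsilon^2/4$. Hence $|\theta-1|\leq\varepsilon$. Consequently $r^N\geq(1-\theta/3)^3\geq1/4$, and (\ref{defect}) gives $E(1)\leq E(s)\leq4(F-c)$.
\end{proof}

Next we show that most words of $\cC$ are obtained by attaching one letter to a word of $Z_{N-1}$.

\begin{lemma}\label{last}
We have $\max(a_{N-1},b_{N-1})\geq c/3$.
\end{lemma}
\begin{proof}
Put
$$S=\sum_{N/2\leq i\leq N-2}a_ib_{N-i},\qquad B=\sum_{N/2<j<N}b_j.$$
By (\ref{rec}), $a_ib_1\leq a_{i+1}+b_{i+1}$. Multiply this inequality by $b_{N-i}\leq1$ and sum over the range of $S$. We get $b_1S\leq E(1)+B$. On the other hand,
$$SB\leq\sum_{N/2\leq i<N}\ \sum_{N/2<j<N}a_ib_j\leq E(1).$$
As $S\leq1$, these two inequalities give $b_1S^2\leq2E(1)$. Now $E(1)\leq\frac98\varepsilon^2c$ by Lemma~\ref{near}, and $c\leq b_1$ by Lemma~\ref{basic}. Thus $S\leq3\varepsilon/2$.

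The same bound holds for the sum $S'$ obtained by exchanging $a$ and $b$. Therefore
$$c\leq a_{N-1}b_1+a_1b_{N-1}+S+S'\leq a_{N-1}+b_{N-1}+3\varepsilon .$$
Since $3\varepsilon\leq c/3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{exact}]
Reversing the words if necessary, we may assume that $a_{N-1}\geq c/3$. Put
$$\eta=\sum_{2\leq j<N}b_js^{j-1},$$
so that $r=b_1+\eta$. Keeping only the terms of $E$ with $i=N-1$, we get $E(s)\geq a_{N-1}s^N\eta$. Then (\ref{defect}) gives
\begin{equation}\label{loss}
c\leq f(r)-c\,\eta/3 .
\end{equation}
In particular $\eta\leq3(F-c)/c\leq\varepsilon^2$. For $b_1\leq t\leq r$, we deduce that
$$N(1-t)-1\leq\theta-1+N\eta\leq\varepsilon+N\varepsilon^2\leq2\varepsilon .$$
Since $f'(t)=t^{N-2}\bigl(N(1-t)-1\bigr)$, we have $f(r)\leq f(b_1)+2\varepsilon\eta$. Combining this with (\ref{loss}) and $c\geq9\varepsilon$, we obtain
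$$c\leq f(b_1)-\varepsilon\eta .$$
But $f(b_1)$ is the density of the non-overlapping code $X_1Y_1^{N-1}$, so $f(b_1)\leq c$. Hence $\eta=0$. This means that $Y_j$ is empty for $2\leq j<N$, and then $\cC=Z_N=X_1Y_1^{N-1}$.
\end{proof}

In this proof, the loss in (\ref{loss}) is of order $\eta/N$ and the possible gain is of order $\eta N/q$. The two are comparable when $q$ is of order $N^2$, and the next statement shows that the gain can then prevail. It completes the proof of Theorem~\ref{exact}.

\begin{proposition}
Let $N\geq9$, $x=\lfloor(N-3)/2\rfloor$ and $q=(N-1)x-1$. Then the maximum in \emph{(\ref{formula})} is attained at $x$, and $C(N,q)>x(q-x)^{N-1}$.
\end{proposition}
\begin{proof}
Put $y=q-x=(N-2)x-1$. Since $x\geq3$, we have $y>2N$. The function $t(q-t)^{N-1}$ increases up to $t=q/N$ and then decreases, and $x>q/N$. So it suffices for the first assertion to compare $x$ with $x-1$. The inequality $x\leq(N-3)/2$ is equivalent to $(N-1)/y\leq1/(x-\frac12)$. Hence
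$$(N-1)\log\Bigl(1+\frac1y\Bigr)\leq\frac{N-1}y\leq\frac1{x-\frac12}\leq\log\frac x{x-1},$$
that is, $(x-1)(y+1)^{N-1}\leq xy^{N-1}$.

Now take a bisection with $|X_1|=x$, $|Y_1|=y$, $|Y_2|=1$ and $Y_j=\emptyset$ for $j\geq3$. Let
$$U_m=\sum_j\binom{m-j}jy^{m-2j}$$
be the coefficient of $t^m$ in $(1-yt-t^2)^{-1}$. By (\ref{fact}),
$$|Z_N|=qU_{N-1}-U_N=xU_{N-1}-U_{N-2}.$$
We have $U_{N-1}\geq y^{N-1}+(N-2)y^{N-3}$ and
$$U_{N-2}\leq y^{N-2}\sum_{j\geq0}(N/y^2)^j\leq y^{N-2}+2Ny^{N-4}.$$
As $x(N-2)-y=1$, it follows that $|Z_N|-xy^{N-1}\geq y^{N-4}(y-2N)>0$.
\end{proof}

Several questions remain. The last proposition suggests that (\ref{formula}) holds from $q=(\frac12+o(1))N^2$ on, but our constants do not reach this. The error term in Theorem~\ref{asym} is probably not optimal. Finally, the factor $1-1/q$ comes from the fact that each letter must be put in $X_1$ or in $Y_1$, a constraint with no evident analogue for non-monomial relations. We do not know whether, for fixed $q$, an $N$-homogeneous algebra of global dimension 2 can have $(1-o(1))\,q^N/(eN)$ linearly independent relations.

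\end{document}
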